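\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frg}{\mathfrak{g}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title[Stability of Casimirs and of symplectic factors]
{On the stability of Casimir functions, non-integrability, and symplectic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The obstructions to integrating a Poisson manifold are carried by the $2$-spheres in its
symplectic leaves. We show that these spheres also constrain all nearby Poisson structures.
Each monodromy vector, at a leaf that may be singular and noncompact, is the differential of
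a local Casimir function which survives every $C^1$-small perturbation. Hence every manifold of
dimension at least three carries an open set of non-integrable Poisson structures, and in
dimension four or at least six there are open sets containing no real analytic one.
In the second part we determine all Poisson structures near the product of a closed simply
connected symplectic manifold with an arbitrary closed Poisson manifold. They are
Casimir-weighted products, and the integrable ones among them are products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
The cotangent paths of a Poisson manifold $M$ form a coisotropic submanifold of the cotangent
bundle of the path space of $M$. Its leaf space is the symplectic groupoid of $M$, provided it
is smooth \cite{CaFe}. Cattaneo \cite{C} showed that this construction also contains the
integration of Lie algebroids and of coisotropic submanifolds. Crainic and Fernandes
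\cite{CF1,CF2} showed that smoothness is decided by the monodromy groups. For a regular Poisson
structure these consist of the transverse variations of the symplectic areas of spheres
\cite{AH,CF2}.

These results concern one Poisson structure at a time. If it is perturbed, the rank may jump
and the leaves may open up, so the spheres have no evident counterpart. The stability and
rigidity theorems of \cite{Conn,CF3,Ma} control this around compact leaves or Poisson
submanifolds, under cohomological or integrability assumptions.

Our purpose is to show that cotangent homotopies give control without such assumptions.
In Sect.~\ref{sec-pers} we prove that a cotangent homotopy representing a monodromy vector can
be carried to all nearby points and to all $C^1$-close Poisson structures, and that its
symplectic area is then a Casimir function (Thm.~\ref{thm-pers}). Nothing is assumed about the
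leaf or the transverse Poisson structure. For a fixed regular structure this is the description
of monodromy just recalled. For a fixed singular one, the dependence on the point is related to
the \'etale nature of the quotient of the path space \cite{TZ}. The main point here is the
dependence on the Poisson structure.

Sect.~\ref{sec-appl} draws the consequences. Monodromy prevents a small perturbation from
raising the rank, and a $C^1$-limit of generically symplectic structures is integrable.
Integrable Poisson structures are not dense on any manifold of dimension at least three.
Real analytic ones are not dense if the dimension is four or at least six.

In Sect.~\ref{sec-prod} we obtain a global result (Thm.~\ref{thm-prod}). Let $S$ be a closed
simply connected symplectic manifold and $N$ any closed Poisson manifold. Every Poisson
structure near the product is isomorphic to one built from a Poisson structure $\beta$ on $N$
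and a symplectic form on $S$ whose cohomology class is a Casimir function of $\beta$. This is a
Poisson analogue of the stability of fibrations \cite{LR}, and it reduces to Moser's theorem
when $N$ is a point. Its infinitesimal counterpart is a K\"unneth formula; compare the Morita
invariance of deformation cohomology \cite{SV} and the formal algebraic splitting in \cite{O}.
A global splitting theorem for compact K\"ahler Poisson manifolds, which rests on Hodge theory
and is not perturbative, is proved in \cite{DPPT}. Our proof uses exact Lagrangian submanifolds
of a symplectic realization and needs no Nash--Moser iteration.

Sect.~\ref{sec-last} shows that spheres cannot be replaced by tori and records what is left open.

\section{Preliminaries}\label{sec-prel}
All objects are smooth and $I=[0,1]$. Spaces of Poisson structures carry the topologies of
$C^k$ convergence on compact sets.

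\subsection{Cotangent paths}
We write $\pi^\#\alpha=\pi(\alpha,\cdot)$ and $X_f=\pi^\#\dd f$, so that $X_f(g)=\{f,g\}$.
The symplectic form of a leaf is $\omega(\pi^\#\alpha,\pi^\#\alpha')=\pi(\alpha',\alpha)$.
A {\sf Casimir} is a function $f$ with $X_f=0$.

A {\sf cotangent path} is a path $a$ in $T^*M$ whose base path $\gamma$ satisfies
$\dot\gamma=\pi^\#a$. A {\sf cotangent homotopy} is a Lie algebroid morphism
$a\,\dd t+b\,\dd s\colon T(I\times I)\to T^*M$ with $b(s,0)=b(s,1)=0$. It joins $a(0,\cdot)$ to
$a(1,\cdot)$. In local coordinates, with summation over repeated indices, the morphism
equations are
\begin{subequations}\label{hom}
\begin{gather}
\de_t\gamma=\pi^\#a,\qquad \de_s\gamma=\pi^\#b,\label{hom1}\\
\de_sa_k-\de_tb_k=\de_k\pi^{ij}(\gamma)\,a_ib_j.\label{hom2}
\end{gather}
\end{subequations}
Cotangent homotopy is an equivalence relation, and its classes are the characteristic leaves
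of \cite{CaFe,C}. The {\sf area} of a homotopy is $\iint\pi(b,a)\,\dd t\,\dd s$. It is the
symplectic area of $\gamma$ for the orientation $\dd t\wedge\dd s$.

We will twice use the following elementary form of the period bound of \cite{Y}.
\begin{Lem}\label{lem-loop}
Let $\gamma\colon I\to\R^K$ satisfy $\gamma(0)=\gamma(1)$ and
$|\dot\gamma(t)-\dot\gamma(t')|\le\frac12\max|\dot\gamma|$ for all $t,t'$. Then $\gamma$ is constant.
\end{Lem}
\begin{proof}
Since $\int_I\dot\gamma=0$, averaging over $t'$ gives $|\dot\gamma(t)|\le\frac12\max|\dot\gamma|$.
\end{proof}

\subsection{Monodromy}
The isotropy Lie algebra at $x$ is $\frg_x=\ker\pi^\#_x$. The {\sf monodromy group}
$\calN_x(\pi)$ consists of the elements $v$ of its center such that the zero path at $x$ is
cotangent homotopic to the constant path $v$. Fix a Riemannian metric on $M$. By
\cite[Thm.~2]{CF2} (see also \cite{CF1,CFM}), $\pi$ is integrable if and only if every point has
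a neighborhood on which the lengths of the nonzero monodromy vectors have a positive lower bound.

\begin{Lem}\label{lem-nonint}
Let $f$ be a nonconstant function on a connected open set $U$ such that
$\dd f(y)\in\calN_y(\pi)$ for all $y\in U$. If $f$ has a critical point, $\pi$ is not integrable.
\end{Lem}
\begin{proof}
The critical set is a nonempty proper closed subset of $U$, so it has a boundary point.
Near such a point $\dd f$ takes arbitrarily small nonzero values.
\end{proof}

\subsection{Casimir-weighted products}
Let $(N,\beta)$ be a Poisson manifold with Casimirs $\kappa_1,\dots,\kappa_r$, and let
$\omega,\eta_1,\dots,\eta_r$ be closed $2$-forms on a manifold $S$. Suppose that
\[
\varpi_y=\omega+\sum\nolimits_j\kappa_j(y)\,\eta_j
\]
is nondegenerate for all $y\in N$. Then $\beta+\varpi^{-1}$ is a Poisson structure on
$S\times N$. Extending the terminology of \cite{DW}, we call it a {\sf Casimir-weighted product}.

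\begin{Lem}\label{lem-weight}
Let $u\colon I\times I\to S$ be equal to a point $p$ near the boundary, and set
$E(y)=\int u^*\varpi_y$. For each $y\in N$ there is a cotangent homotopy with base map $(u,y)$ from
the zero path to the constant path $\dd E(y)$. In particular $\dd E(y)\in\calN_{(p,y)}$.
\end{Lem}
\begin{proof}
Put $g_j=\eta_j(\de_tu,\de_su)$ and $\bar g_j(s)=\int_Ig_j\,\dd t$. Define
\begin{align*}
a&=\iota_{\de_tu}\varpi_y+\sum\nolimits_j\Big(\int_0^s\bar g_j\Big)\dd\kappa_j(y),\\
b&=\iota_{\de_su}\varpi_y+\sum\nolimits_j\Big(\int_0^t(\bar g_j-g_j)\Big)\dd\kappa_j(y).
\end{align*}
Equations \eqref{hom1} hold because the $\kappa_j$ are Casimirs. The $S$-components of
\eqref{hom2} hold because $T^*S\cong TS$ as Lie algebroids for the form $\varpi_y$. The
$N$-components of both sides equal $\sum_jg_j\,\dd\kappa_j(y)$. The boundary conditions are
immediate. Finally, the differential of a Casimir is central in the isotropy Lie algebra.
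\end{proof}

\subsection{Coupling triples}\label{ss-coup}
We recall the description of \cite{V}; see also \cite{BF}. Let $N$ be closed. A {\sf triple}
$(\beta,\Gamma,F)$ on the bundle $W\times N\to W$ consists of
\begin{enumerate}
\item a family $\beta$ of Poisson structures on the fibers;
\item a connection $\Gamma$ whose horizontal lifts preserve $\beta$;
\item a form $F\in\Omega^2(W;C^\infty(N))$ such that $\dd_\Gamma F=0$ and the curvature of
$\Gamma$ is $X_F$.
\end{enumerate}
Here $\dd_\Gamma$ is the exterior derivative computed with horizontal lifts, and Hamiltonian
vector fields are taken fiberwise. Triples with $F$ nondegenerate correspond to the Poisson
structures whose fibers are cosymplectic submanifolds: the bivector is $\beta$ plus the
horizontal lift of $F^{-1}$. Triples can be pulled back along maps of bases, and a closed
$2$-form on $W$ can be added to $F$.

The additive group $\Omega^1(W;C^\infty(N))$ acts on triples, leaving $\beta$ fixed, by
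\begin{equation}\label{gauge}
\Gamma^\xi=\Gamma+X_\xi,\qquad F^\xi=F+\dd_\Gamma\xi+\tfrac12\{\xi,\xi\}.
\end{equation}
This is the gauge transformation by the exact form $\dd\xi$ on $W\times N$. If $W$ is closed and
$F^{\tau\xi}$ is nondegenerate for all $\tau\in I$, the resulting Poisson structures $\pi_\tau$ are
isomorphic. The isomorphisms are given by the flow of $\pi_\tau^\#\xi$, up to sign
(Moser's lemma, see \cite{Me}).

Acting by $\alpha$ on the trivial triple $(\beta,\dd,0)$ gives
$(\beta,\dd+X_\alpha,R(\alpha))$, where $R(\alpha)=\dd\alpha+\frac12\{\alpha,\alpha\}$.

\section{Persistence of Casimir functions}\label{sec-pers}
\begin{Thm}\label{thm-pers}
Let $(M,\pi_0)$ be a Poisson manifold and $v\in\calN_x(\pi_0)$. Fix a cotangent homotopy, with
base map $\gamma_0$, from the zero path to $v$. There are a connected neighborhood $U$ of $x$, a
$C^1$-neighborhood $\calU$ of $\pi_0$ and, for every Poisson structure $\pi\in\calU$, a function
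$f_\pi\in C^\infty(U)$ with the following properties.
\begin{enumerate}
\item $f_\pi$ is a Casimir of $\pi$, and $\dd f_\pi(y)\in\calN_y(\pi)$ for all $y\in U$.
\item $f_\pi(y)$ and $\dd f_\pi(y)$ are continuous in $(\pi,y)\in\calU\times U$, and
$\dd f_{\pi_0}(x)=v$.
\item $f_\pi(y)$ is the symplectic area of a piecewise smooth sphere in the leaf of $\pi$ through
$y$. As a map to $M$ this sphere depends continuously on $(\pi,y)$, and for $(\pi_0,x)$ it is
$\gamma_0$ up to reparametrization.
\end{enumerate}
\end{Thm}
The proof occupies this Section. We transport the homotopy, straighten its final path, and
differentiate the area. Throughout, $\pi$ varies in the $C^1$ topology.

\begin{proof}
Denote the given homotopy by $(\gamma_0,a_0,b_0)$.

\begin{Lem}\label{lem-transport}
For every Poisson structure $\pi$ and every $y\in M$ there is a cotangent homotopy $(\gamma,a,b)$
of $\pi$ starting at the zero path at $y$. It is smooth in $y$, it depends continuously on
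$(\pi,y)$ in the $C^0$ topology, and for $(\pi_0,x)$ it is the given one.
\end{Lem}
\begin{proof}
Choose functions $H_{s,t}$, supported in a fixed compact set, with
$\dd H_{s,t}(\gamma_0(s,t))=b_0(s,t)$ and $H_{s,0}=H_{s,1}=0$. One may embed $M$ in a Euclidean
space and cut off linear functions. Let $\phi_{s,t}$ be the flow in $s$ of the
$\pi$-Hamiltonian vector field of $H_{s,t}$, with $\phi_{0,t}=\id$. Put
\[
K_{s,t}=\int_0^s(\de_tH_{\tau,t})\circ\phi_{\tau,t}\circ\phi_{s,t}^{-1}\,\dd\tau .
\]
Then $K_{0,t}=0$ and
\begin{equation}\label{HK}
\de_sK-\de_tH=\{K,H\}.
\end{equation}
The vector fields $\de_t\phi\circ\phi^{-1}$ and $X_K$ both solve
$\de_sY+[X_H,Y]=\de_tX_H$ and vanish at $s=0$, so they coincide. Define
\[
\gamma=\phi_{s,t}(y),\qquad a=\dd K_{s,t}(\gamma),\qquad b=\dd H_{s,t}(\gamma).
\]
Then \eqref{hom1} holds, and \eqref{hom2} is the differential of \eqref{HK} evaluated along
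$\gamma$. The boundary conditions are clear.

The flows depend continuously on $\pi$ in the $C^1$ topology, hence so does $K$. This gives the
asserted continuity. For $(\pi_0,x)$, uniqueness for ordinary differential equations in $s$ gives
first $\gamma=\gamma_0$ and $b=b_0$, and then $a=a_0$ by \eqref{hom2}.
\end{proof}

The final path $w=a(1,\cdot)$ of this homotopy covers a loop at $y$. It converges uniformly to the
constant path $v$ as $(\pi,y)\to(\pi_0,x)$. The next Lemma is a quantitative version of the
exponential map of \cite{CF1}.

\begin{Lem}\label{lem-straight}
For $(\pi,y)$ near $(\pi_0,x)$ there is a cotangent homotopy of $\pi$ from $w$ to a constant path
$\sigma_\pi(y)\in\ker\pi_y^\#$. It is smooth in $y$ and $C^0$-continuous in $(\pi,y)$. For
$(\pi_0,x)$ it has $\gamma=x$, $a=v$ and $b=0$.
\end{Lem}
\begin{proof}
Use Weinstein splitting coordinates $z$ for $\pi_0$, centered at $x$ \cite{W}. Since $v$ is central
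in $\frg_x$, the vector field $v_i\pi_0^{ij}(z)\,\de_j$ vanishes at $0$ together with its first
derivatives. So there is $\epsilon>0$ such that, for all $\pi$ near $\pi_0$, the matrix
\[
C(z,a)=\big(a_i\,\de_k\pi^{ij}(z)\big)_{k,j}
\]
has operator norm at most $\frac14$ when $|z|\le\epsilon$ and $|a-v|\le\epsilon$. Choose
$0<\delta\le\epsilon/5$ and shrink the neighborhood of $(\pi_0,x)$ so that the base of $w$ lies in
the ball $|z|\le\epsilon$ and
\[
|w-v|\le\delta,\qquad |y|\le\epsilon/4,\qquad
|\pi^\#(0)a|\le\epsilon/4\ \text{ for } |a-v|\le5\delta .
\]

For $s\in I$ and a covector $e$ with $|e|\le4\delta$, put
\[
a(t)=(1-s)\,w(t)+sv+e .
\]
Solve $\de_t\gamma=\pi^\#(\gamma)a$ with $\gamma(0)=y$. While $|\gamma|\le\epsilon$ the speed is at
most $\epsilon/2$, so the solution exists on $I$ and stays in the ball. Let $Q(t)$ solve
$\de_tQ=-C(\gamma,a)Q$ with $Q(0)=1$. Then $\|Q^{-1}-1\|\le\exp(\frac14)-1<\frac12$.
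Now let $e=e(s)$ solve
\begin{equation}\label{ode}
\frac{\dd e}{\dd s}=\Big(\int_IQ^{-1}\,\dd t\Big)^{-1}\int_IQ^{-1}(w-v)\,\dd t,\qquad e(0)=0 .
\end{equation}
The right side is a smooth function of $(s,e,y)$ of norm at most $3\delta$. Hence the solution
exists on $I$. Set
\[
b(s,t)=Q(t)\int_0^tQ(\tau)^{-1}\,\de_sa(s,\tau)\,\dd\tau .
\]
Then \eqref{hom2} holds and $b(s,0)=0$. Since $\de_sa=v-w+\dd e/\dd s$, equation \eqref{ode} says
that $b(s,1)=0$.

It remains to check the second equation in \eqref{hom1}. For $D=\de_s\gamma-\pi^\#b$, equation
\eqref{hom2} gives
\[
\de_tD^j=a_i\de_k\pi^{ij}D^k+a_ib_l\big(\de_k\pi^{il}\pi^{kj}+\pi^{lk}\de_k\pi^{ij}
-\pi^{ik}\de_k\pi^{lj}\big).
\]
The bracket vanishes by the Jacobi identity. As $D(s,0)=0$, we get $D=0$. So we have a cotangent
homotopy starting at $w$, and in particular $\gamma(s,1)=y$.

At $s=1$ the components of $a$ are the constants $\sigma_\pi(y):=v+e(1)$. Thus $\gamma(1,\cdot)$ is
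a closed trajectory of the vector field $z\mapsto\pi^\#(z)\sigma_\pi(y)$, whose Lipschitz constant
on the ball is at most $\frac14$. By Lemma~\ref{lem-loop} it is constant, and so
$\sigma_\pi(y)\in\ker\pi^\#_y$.

Only $w$, $\pi$ and the first derivatives of $\pi$ enter the construction, which gives the
continuity. If $w=v$, then $e=0$ and $b=0$.
\end{proof}

Let $f_\pi(y)$ be the sum of the areas of the two homotopies. The two base maps form a sphere in
the leaf through $y$, and (3) follows.

\begin{Lem}\label{lem-area}
$\dd f_\pi=\sigma_\pi$.
\end{Lem}
\begin{proof}
Denote by a prime the derivative with respect to $y$ in a fixed direction, and let
$\pi'=\de_k\pi\,\gamma'^k$. For either family of homotopies, \eqref{hom} gives
\begin{align*}
\de_s\langle a,\gamma'\rangle-\de_t\langle b,\gamma'\rangle
&=\pi'(a,b)+\langle a,(\pi^\#b)'\rangle-\langle b,(\pi^\#a)'\rangle\\
&=\pi'(b,a)+\pi(b',a)+\pi(b,a')=\big(\pi(b,a)\big)'.
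\end{align*}
Integrate over the square. The term with $b$ drops out by the boundary conditions. Hence the
derivative of the area is the change, from $s=0$ to $s=1$, of
$\int_I\langle a,\gamma'\rangle\,\dd t$, which is the Liouville form of the cotangent bundle of the
path space. This form is $0$ on the zero paths and is $\sigma_\pi$ on the final constant paths.
\end{proof}

Since $\pi^\#\sigma_\pi=0$ on a neighborhood $U$ of $x$, the function $f_\pi$ is a Casimir there.
So $\sigma_\pi(y)=\dd f_\pi(y)$ is central in the isotropy Lie algebra. It is cotangent homotopic
to the zero path, which proves (1). Statement (2) follows from the continuity in
Lemmata~\ref{lem-transport} and~\ref{lem-straight}.
\end{proof}

\section{Stability of non-integrability}\label{sec-appl}
Let $m=\dim M$. We begin with two direct consequences of Thm.~\ref{thm-pers}.

\begin{Cor}\label{cor-rank}
Suppose that $\calN_x(\pi_0)$ spans a space of dimension $k$. Then there is a neighborhood of $x$
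on which every Poisson structure $C^1$-close to $\pi_0$ has $k$ Casimirs with independent
differentials, and hence has rank at most $m-k$.
\end{Cor}
\begin{proof}
Apply the Theorem to $k$ independent monodromy vectors.
\end{proof}

\begin{Cor}\label{cor-limit}
Let Poisson structures $\pi_n$ converge to $\pi$ in the $C^1$ topology, and let $\ell$ be a
positive continuous function on $M$. Suppose that for each $n$ there is a dense set of points $y$
at which all nonzero elements of $\calN_y(\pi_n)$ have length at least $\ell(y)$. Then $\pi$ is
integrable. In particular, a $C^1$-limit of generically symplectic structures is integrable.
\end{Cor}
\begin{proof}
If $v\in\calN_x(\pi)$ had $0<|v|<\ell(x)$, then for large $n$ we would have
$0<|\dd f_{\pi_n}(y)|<\ell(y)$ for all $y$ near $x$. This contradicts the hypothesis.
\end{proof}

Poisson surfaces are always integrable \cite{CF2}. In all higher dimensions we have the following.

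\begin{Thm}\label{thm-open}
Let $M$ be a manifold of dimension $m\ge3$.
\begin{enumerate}
\item There is a compactly supported Poisson structure $\pi_0$ on $M$ with a $C^1$-neighborhood in
which no Poisson structure is integrable.
\item If $M$ is real analytic and connected, and $m=4$ or $m\ge6$, then $\pi_0$ can be chosen so
that, in addition, no Poisson structure in this neighborhood is real analytic.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) Embed $S^2\times D^{m-2}$ in a coordinate ball. Let $\omega$ be an area form of total area $1$
on $S^2$, and put $\pi_0=h(y)\,\omega^{-1}$. Here $h$ is supported in the interior of $D^{m-2}$ and
equals $(1+|y|^2)^{-1}$ near $0$. Apply Thm.~\ref{thm-pers} at $x=(p,0)$ to the homotopy that
Lemma~\ref{lem-weight} associates with a map $u$ of degree one. By part (3) of the Theorem the
spheres for $\pi_0$ have degree one, so $f_{\pi_0}=1+|y|^2$ near $x$.

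Let $T=\{p\}\times\{|y|\le\rho\}$ be a small disc in $U$. For $\pi$ close to $\pi_0$ the value
$f_\pi(x)$ is smaller than all values of $f_\pi$ on $\de T$. So $f_\pi$ is nonconstant, and its
restriction to $T$ has an interior minimum $z$. For $\pi$ close to $\pi_0$ we also have
$T_zM=T_zT+\operatorname{im}\pi_z^\#$. The covector $\dd f_\pi(z)$ kills the first summand because
$z$ is a minimum, and the second because $f_\pi$ is a Casimir. By Lemma~\ref{lem-nonint}, $\pi$ is
not integrable.

(2) Identify an open unit ball with $\R^m$ by a radial diffeomorphism that sends the radius $\rho$
to $\exp(1/(1-\rho))$ for $\rho$ near $1$. The constant vector fields of $\R^m$ then vanish to
infinite order on the boundary sphere. So a constant bivector of maximal rank $2\lfloor m/2\rfloor$
extends by zero to a Poisson structure on $M$. Add it to $\pi_0$, in a disjoint ball. Every nearby
$\pi$ has maximal rank at some point. If $\pi$ is analytic, it has maximal rank on a dense set.

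For even $m$ this is impossible, since $\pi$ is degenerate on the nonempty open set where
$\dd f_\pi\neq0$. For odd $m\ge7$, embed $S^2\times S^2\times D^{m-4}$ in a third ball. Add there the
Poisson structure $\chi(y)\,\varpi^{-1}$, where $\varpi=(2+y_1)\,\omega_1+(2+y_2)\,\omega_2$, the
$\omega_i$ are the forms $\omega$ on the two spheres, and $\chi$ is a cutoff equal to $1$ near $0$.
By Lemma~\ref{lem-weight} the monodromy at $y=0$ contains $\dd y_1$ and $\dd y_2$. By
Cor.~\ref{cor-rank}, every nearby $\pi$ has rank less than $m-1$ on a nonempty open set.
\end{proof}

\section{Deformations of products}\label{sec-prod}
Let $(S,\omega)$ be a closed, connected, simply connected symplectic manifold, and let
$(N,\beta_0)$ be a closed connected Poisson manifold. By the Hurewicz theorem we may choose spheres
$u_1,\dots,u_r$ forming a basis of $H_2(S;\R)$. Fix a metric on $S$, and let
$\eta_1,\dots,\eta_r$ be the dual basis of harmonic forms. Fix also a point $p_0\in S$.

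\begin{Thm}\label{thm-prod}
Every Poisson structure $\pi$ on $S\times N$ that is sufficiently $C^\infty$-close to the product
$\pi_0=\omega^{-1}+\beta_0$ is isomorphic to a Casimir-weighted product
\[
\beta+\Big(\omega+\sum\nolimits_j\kappa_j\,\eta_j\Big)^{-1}.
\]
Here $\beta$ is the Poisson structure induced by $\pi$ on the cosymplectic submanifold
$\{p_0\}\times N$, and the $\kappa_j$ are Casimirs of $\beta$. As $\pi\to\pi_0$, the isomorphism tends
to the identity and the $\kappa_j$ tend to zero.
\end{Thm}

\begin{Cor}\label{cor-prod}
Such a $\pi$ is integrable if and only if $\beta$ is integrable and the $\kappa_j$ are constant.
Thus all integrable Poisson structures near $\pi_0$ are products.
\end{Cor}
\begin{proof}[Proof of Cor.~\ref{cor-prod}]
By Lemma~\ref{lem-weight}, applied to $u_j$, the covector $\dd\kappa_j$ is a monodromy vector at
every point. Since $N$ is closed, $\kappa_j$ has a critical point. So by Lemma~\ref{lem-nonint}
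integrability forces $\kappa_j$ to be constant. The product of a symplectic manifold with
$(N,\beta)$ is integrable if and only if $\beta$ is.
\end{proof}

We now prepare the proof of the Theorem. It suffices to treat a sequence of Poisson structures
converging to $\pi_0$. We suppress the index, call an object {\sf small} if it tends to zero in the
$C^\infty$ topology along the sequence, and make all assertions for large index.

The plan is to find a small $\xi$ for which $F^\xi$ in \eqref{gauge} takes values in the Casimirs.
This is easy over a ball. The local solutions will be glued by means of Lagrangian submanifolds.

\begin{Lem}\label{lem-ball}
Let $B$ be a compact convex body in $\R^d$. Let $(\beta,\Gamma,F)$ be a triple over $B$ that
differs from $(\beta_0,\dd,0)$ by a small amount. Then $F^{\xi}=0$ for some small $\xi$.
\end{Lem}
\begin{proof}
Assume $0\in B$ and let $E$ be the Euler vector field. Trivialize the bundle by parallel transport
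along rays, so that the horizontal lift of $E$ is $E$. With $m_\tau$ the multiplication by $\tau$,
put
\[
\xi=-\int_0^1\tau^{-1}\,m_\tau^*(\iota_EF)\,\dd\tau .
\]
Then $\iota_E\xi=0$ and $L_E\xi=-\iota_EF$. So $\iota_EF^\xi=0$, and $\Gamma^\xi$ has the same lift
of $E$ as $\Gamma$. The identity $\dd_{\Gamma^\xi}F^\xi=0$ now gives $L_EF^\xi=0$, whence $F^\xi=0$.
\end{proof}

\subsection{Lagrangian sections}
In this subsection $\beta$ is a Poisson structure on $N$ with $\beta-\beta_0$ small. Fix a metric on
$N$. Let $V$ be the vector field on $T^*N$ whose value at $a$ is the Levi-Civita horizontal lift of
$\beta^\#a$, and let $\varphi_t$ be its flow. With $\lambda$ the Liouville form and $\pr$ the
projection to $N$, set
\[
\theta=\int_0^1\varphi_t^*\lambda\,\dd t,\qquad \Omega=-\dd\theta,\qquad \nu=\pr\circ\varphi_1 .
\]
By \cite{CM}, $\Omega$ is symplectic on a neighborhood $P$ of the zero section, the map
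$\pr\colon(P,\Omega)\to(N,\beta)$ is Poisson, and the fibers of $\nu$ are $\Omega$-orthogonal to
those of $\pr$. These data depend continuously on $\beta$, so $P$ may be taken independent of
$\beta$. The Hamiltonian flow of $\pr^*H$ covers that of $H$ and preserves $\nu$. For a Casimir $c$
we denote by $\Phi_c$ the time-one flow of $\pr^*c$. It commutes with the flows of all $\pr^*H$.

A {\sf Lagrangian section} will mean the graph $L$ of a small $1$-form $\sigma$ such that
$\sigma^*\theta$ is exact. The zero section is one. By Weinstein's neighborhood theorem \cite{W2},
Lagrangian sections correspond bijectively to small functions $\psi$ on $N$ of zero mean, their
{\sf generating functions}. This correspondence can be chosen continuously in $\beta$: fix a
Weinstein chart for $\beta_0$ and apply Moser's argument to the two forms $\Omega$, whose primitives
$\theta$ vanish at the points of the zero section.

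Let $L_w$, $w\in Z$, be a small family of Lagrangian sections. Its variation in a direction
tangent to $Z$ is an exact $1$-form on $L_w\cong N$. So there is a unique
$\alpha_L\in\Omega^1(Z;C^\infty(N))$ of zero mean such that the family is parallel for the
connection $\dd+X_{\pr^*\alpha_L}$ on $Z\times P$. The form $\alpha_L$ is small. The curvature
$X_{\pr^*R(\alpha_L)}$ is tangent to the Lagrangian submanifolds $L_w$. Hence
\begin{equation}\label{const}
R(\alpha_L)\ \text{takes values in the constant functions.}
\end{equation}

\begin{Lem}\label{lem-iso}
Let $L$ and $L'$ be Lagrangian sections, given by $\sigma$ and $\sigma'$, with
$\nu\circ\sigma=\nu\circ\sigma'$. Then $L'=\Phi_c(L)$ for a small Casimir $c$. If $L$ and $L'$ vary
in small families, $c$ can be chosen as a small family too.
\end{Lem}
\begin{proof}
Suppose first that $L$ is the zero section, so that $\nu\circ\sigma'=\id$. For each $y$ the path
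$a(t)=\varphi_t(\sigma'(y))$ covers a loop $\gamma$. It is parallel along $\gamma$, and
$\dot\gamma=\beta^\#a$. In an embedding of $N$ into a Euclidean space this gives
$|\ddot\gamma|\le\mathrm{const}\cdot|\sigma'(y)|\,|\dot\gamma|$. By Lemma~\ref{lem-loop}, $\gamma$ is
constant. Thus $\beta^\#\sigma'=0$ and $\varphi_t\circ\sigma'=\sigma'$. It follows that
$\sigma'=\sigma'^*\theta$ is exact. Write $\sigma'=-\dd c$ with $c$ of zero mean. Then $c$ is a
small Casimir.

The points $\tau\,\dd c(y)$, $\tau\in\R$, are zeros of $V$. So at such a point the vertical vector
$Y=\dd c(y)$ is fixed by the linearized flow. Using also $V(\pr^*c)=0$, we obtain
\[
\iota_Y\Omega=-\int_0^1\varphi_t^*\pr^*\dd c\,\dd t=-\pr^*\dd c .
\]
Hence $X_{\pr^*c}=-Y$ there, and $\Phi_c$ maps the zero section to the graph of $-\dd c$, which is
$L'$.

In general, let $\psi$ be the generating function of $L$. The Lagrangian sections generated by
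$t\psi$, $t\in I$, are the images of the zero section under the flow of $\pr^*H_t$, for a small
$H_t$. Let $\Phi$ be its time-one map and $g$ the diffeomorphism of $N$ that it covers. Since
$\Phi$ preserves $\nu$, we have $\nu\circ\sigma\circ g=\id$. The Lagrangian section $\Phi^{-1}(L')$
is given by a form $\sigma''$ with $\nu\circ\sigma''=\nu\circ\sigma'\circ g=\id$. Apply the first
case to it, and recall that $\Phi$ commutes with $\Phi_c$. All steps are smooth in parameters and
preserve smallness.
\end{proof}

The next Lemma is the gluing step. For $2\le k\le d$ write
\[
B=D^k\times D^{d-k},\qquad Z=\{(x,x')\in B:|x|\ge\tfrac12\}.
\]

\begin{Lem}\label{lem-ext}
Let $\alpha\in\Omega^1(Z;C^\infty(N))$ be small. Suppose that $R(\alpha)$ takes values in the
Casimirs and that the flat connection $\dd+X_\alpha$ on $Z\times N$ has trivial holonomy. Then
there is a small $\tilde\alpha\in\Omega^1(B;C^\infty(N))$ that equals $\alpha$ for $|x|\ge\frac34$
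and such that $R(\tilde\alpha)$ takes values in the Casimirs.
\end{Lem}
\begin{proof}
Cover $S^{k-1}$ by two slightly enlarged hemispheres. This gives $Z=Z_+\cup Z_-$, with $Z_\pm$
diffeomorphic to convex bodies. Fix $w_0\in Z_+\cap Z_-$.

By the Bianchi identity $R(\alpha)$ is closed. The homotopy formula of the Poincar\'e lemma gives
small Casimir-valued $1$-forms $\zeta_\pm$ on $Z_\pm$ with $\dd\zeta_\pm=R(\alpha)$. Then
$R(\alpha-\zeta_\pm)=0$, so the connections $\dd+X_{\pr^*(\alpha-\zeta_\pm)}$ on $Z_\pm\times P$ are
flat. Transport the zero section from $w_0$ with them. By smallness it stays in $P$, and we obtain
parallel families of Lagrangian sections $L^\pm_w$, $w\in Z_\pm$, given by forms $\sigma_w^\pm$.

Let $g_w$ be the parallel transport of $\dd+X_\alpha$ from $w_0$ to $w$. By hypothesis it does not
depend on the path. Both transports in $P$ cover $g_w$ and preserve $\nu$, so
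$\nu\circ\sigma^\pm_w=g_w^{-1}$. By Lemma~\ref{lem-iso}, $L^-_w=\Phi_{c_w}(L^+_w)$ on $Z_+\cap Z_-$
for a small family of Casimirs $c_w$.

Choose a function $\chi$ on $Z$ equal to $0$ near the closure of $Z\setminus Z_-$ and to $1$ near
the closure of $Z\setminus Z_+$. Put $L_w=\Phi_{\chi(w)c_w}(L_w^+)$ on $Z_+\cap Z_-$, and
$L_w=L_w^\pm$ on the rest of $Z_\pm$. This is a small family over all of $Z$. On the overlap it is
parallel for the connection defined by $\alpha-\zeta_++\dd(\chi c)$, where $\dd$ is the differential
in $w$. Therefore
\[
\zeta=\alpha-\alpha_L
\]
is small and Casimir-valued on all of $Z$.

Let $\psi_w$ be the generating function of $L_w$. Let $\rho=\rho(|x|)$ be $0$ for $|x|\le\frac35$
and $1$ for $|x|\ge\frac7{10}$. The functions $\rho\,\psi_w$, extended by zero, generate a family
$\tilde L$ over $B$. Put $\tilde\alpha=\alpha_{\tilde L}+\rho\,\zeta$. Then
$R(\tilde\alpha)=R(\alpha_{\tilde L})+\dd(\rho\,\zeta)$ is Casimir-valued by \eqref{const}.
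\end{proof}

\subsection{Proof of Thm.~\ref{thm-prod}}
The fibers of $S\times N\to S$ are cosymplectic for $\pi$, so $\pi$ is given by a triple. Subtract
$\omega$ from its $2$-form. We obtain a triple $(\beta,\Gamma,F)$ that differs from
$(\beta_0,\dd,0)$ by a small amount. Pull it back to $W=S\times S^4$.

The manifold $W$ is closed and simply connected, of dimension $d$. If $S$ is a point there is nothing
to prove, so assume $d\ge6$. Then $W$ has a handle decomposition with one $0$-handle and no
$1$-handles \cite[Thm.~8.1]{Mi}. Let $W_j$ be the union of the first $j$ handles. Each $W_j$ is
simply connected. We construct by induction a small $\xi$, on a simply connected neighborhood of
$W_j$, such that $F^\xi$ is Casimir-valued. The neighborhoods will not depend on $\pi$.
Lemma~\ref{lem-ball} settles the case $j=1$.

Suppose that $\xi$ is given on a neighborhood $O$ of $W_{j-1}$, and let $k\ge2$ be the index of the
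next handle. Choose a slightly larger copy $B=D^k\times D^{d-k}$ of this handle, containing it in
its interior, so that $Z\subset O$ and $B\cap W_{j-1}\subset\{|x|>\frac34\}$. By
Lemma~\ref{lem-ball} there is a small $\xi_B$ on $B$ with $F^{\xi_B}=0$. Parallel transport with
the flat connection $\Gamma^{\xi_B}$ identifies the transformed triple with a trivial one
$(\beta_B,\dd,0)$, where $\beta_B-\beta_0$ is small.

In this trivialization put $\alpha=\xi-\xi_B$ on $Z$. Then $\Gamma^\xi=\dd+X_\alpha$ and
$F^\xi=R(\alpha)$. The connection $\Gamma^\xi$ is flat on the simply connected set $O$, so its
holonomy over $Z$ is trivial. Lemma~\ref{lem-ext}, for the Poisson structure $\beta_B$, provides
$\tilde\alpha$. The form $\xi_B+\tilde\alpha$ on $B$ agrees with $\xi$ for $|x|\ge\frac34$, and it
makes the $2$-form Casimir-valued. Together these forms define the required $\xi$ on a neighborhood
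of $W_j$.

After the last handle, restrict $\xi$ to a slice $S\times\{\mathrm{pt}\}$ and add $\omega$ back.
The forms $\omega+F^{\tau\xi}$, $\tau\in I$, are nondegenerate. By Moser's lemma, $\pi$ is isomorphic
to the Poisson structure with triple $(\beta,\Gamma^\xi,\omega+F^\xi)$. The connection $\Gamma^\xi$
is flat and $S$ is simply connected. So parallel transport from $p_0$ turns this triple into
$(\beta,\dd,\omega+F')$, where $\beta$ now denotes the Poisson structure on the fiber over $p_0$,
and $F'$ is a small closed $2$-form on $S$ with values in its Casimirs.

The Hodge decomposition on $S$ gives $F'=\sum_j\kappa_j\eta_j+\dd\zeta$. The operators involved are
continuous and linear on forms on $S$, and they commute with the operators $X_H$ on $N$. So the
$\kappa_j$ and $\zeta$ are small and Casimir-valued. A last gauge transformation, by $-\zeta$,
removes $\dd\zeta$ and changes nothing else. All diffeomorphisms used differ from the identity by a
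small amount. \qed

\section{The non-simply-connected case}\label{sec-last}
Areas of tori do not persist. Consider the bundle $T^2\times\R^2\to T^2$, with angles
$\vartheta_1,\vartheta_2$ on the base. For $\epsilon>0$ put
\[
\beta=\epsilon^2\,\de_{y_1}\wedge\de_{y_2},\qquad
\alpha=\epsilon^{-1}\big((y_1+\tfrac13y_1^3)\,\dd\vartheta_1+y_2\,\dd\vartheta_2\big).
\]
Then $R(\alpha)=(1+y_1^2)\,\dd\vartheta_1\wedge\dd\vartheta_2$, and $X_\alpha$ is of order $\epsilon$.
So the triple $(\beta,\dd+X_\alpha,R(\alpha))$ defines a symplectic structure. As $\epsilon\to0$
its bivector converges in the $C^\infty$ topology to a regular Poisson structure whose leaves are
tori of area proportional to $1+y_1^2$. By Cor.~\ref{cor-rank} nothing of this kind can happen
with spheres of varying area.

Thm.~\ref{thm-prod} also fails for $S=T^2$. Take $N=T^2$ with the zero Poisson structure. For
irrational $\epsilon$ the leaves of
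$(\de_{\vartheta_1}+\epsilon\,\de_{y_1})\wedge(\de_{\vartheta_2}+\epsilon\,\de_{y_2})$ are planes,
whereas a Casimir-weighted product of rank two has tori as leaves.

Three points remain open. Our argument for Thm.~\ref{thm-open}(2) does not cover dimensions three
and five. Thm.~\ref{thm-prod} is proved only in the $C^\infty$ topology, although
Thm.~\ref{thm-pers} suggests that $C^1$-closeness might suffice. Finally, Thm.~\ref{thm-prod} is
proved only near a product. We do not know whether it holds near every Casimir-weighted product,
or for the twisted Poisson structures discussed in \cite[Sect.~6]{C}.

\end{document}
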